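# Attribute network models on general type spaces: a variational principle, local limits, and condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an attribute network model, a new vertex links to an old one with probability proportional to the old vertex's degree times a kernel evaluated at their two types. Local limits have been available for finitely many types. We determine the almost sure local limit for an arbitrary measurable type space and kernel. One integrability assumption is needed, and the kernel may be discontinuous, be unbounded, or have zeros. The limit includes both incoming and outgoing edges and is described by the unique maximizer of a concave functional.

General type spaces have a phase that finite ones lack, in which a positive fraction of the edges condenses on $o(n)$ vertices. Homophily alone can cause it. For smooth positive kernels and densities on closed manifolds, condensation is impossible in dimensions one and two, and it can occur in every higher dimension. These results answer two questions of Antunes, Banerjee, Bhamidi and Pipiras, whose conjecture on maximal degrees we also prove. Finally, we show that the degree-weighted distribution of types need not converge, contrary to a published statement.

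## 1. Introduction

Growing networks that combine vertex attributes with a preference for popular vertices are a standard setting for studying ranking, sampling and the visibility of minorities. The attributes of interest, such as a location, an opinion or a fitness, often vary continuously. Yet the rigorous theory of the local structure of these networks has required finitely many types. This paper removes that restriction for linear attachment.

Let $(\mathcal S,\mathcal B,\pi)$ be a probability space with $\mathcal B$ countably generated. Let $\kappa:\mathcal S^2\to[0,\infty)$ and $m:\mathcal S\to\{1,\dots,\bar m\}$ be measurable.

**Definition 1.1 (Attribute network model).** Vertices $1,2,\dots$ have i.i.d. types $X_1,X_2,\dots$ with law $\pi$. Vertex $v$ has $m(X_v)$ numbered *slots* for outgoing edges. Its degree $d_n(v)$ in $G_n$ is $m(X_v)$ plus the number of edges it has received. The graph $G_1$ is vertex 1 with its slots left empty. Given $G_n$ and $X_{n+1}=y$, each slot of vertex $n+1$ is independently joined to $v\le n$ with probability
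$$P_n(v\mid y)=\frac{\kappa(X_v,y)\,d_n(v)}{Z_n(y)},\qquad Z_n(y)=\sum_{v\le n}\kappa(X_v,y)\,d_n(v).$$
If $Z_n(y)=0$, the slots are joined to vertex 1.

This is the class $\mathscr P(1,\pi,\kappa,m)$ of [1]. It contains the following models.

(a) The Barabási–Albert model, with $\kappa\equiv1$.

(b) The Bianconi–Barabási fitness model [4], with $\kappa(x,y)=F(x)$.

(c) Community models, with $\mathcal S$ finite [1, 16].

(d) The scale-free homophilic model [8], with $\pi$ uniform on $[0,1]$ and $\kappa(x,y)=1-|x-y|$.

(e) Geometric preferential attachment [12, 15, 16], where $\kappa$ is a function of distance.

### 1.1 Motivation for this work and analysis

For finite $\mathcal S$ and positive $\kappa$, Antunes, Banerjee, Bhamidi and Pipiras [1] found the limit of the in-component of a typical vertex. They left three problems open:

- the local limit on a compact metric space of types [1, Section 7.3];
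- the joint limit of in- and out-components when $m\not\equiv1$ [1, remark after Theorem 4.3];
- the almost sure scaling of the maximal degree of each type [1, Conjecture 3.15].

We solve all three, the first two without any topology on $\mathcal S$.

The finite theory starts from the convergence of the degree-weighted measure
$$\mu_n=\frac1n\sum_{v\le n}d_n(v)\,\delta_{X_v}.$$
This route is closed in general. The mass of $\mu_n$ can drift to ever rarer types, and $\mu_n$ can oscillate forever even for a positive Lipschitz kernel on a compact space (Proposition 3.5(c)).

We study the normalizing function $Z_n$ instead. We show that $n/Z_n$ converges to the maximizer of a concave functional, which exists whether or not mass escapes. The proof uses an approximate Lyapunov function and three estimates:

1. The function can decrease only very slowly.
2. Its average over any long window of logarithmic time is nearly optimal, because no set of types can grow faster than the whole network.
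3. Its distance from the optimum controls the distance of $n/Z_n$ from the maximizer.

Counting finite subtrees by stochastic approximation then gives the local limit.

### 1.2 Organization of the paper

Section 2 constructs the limit objects, and Section 3 states the main results. Section 4 applies them to homophily and sampling. Section 5 discusses earlier work. The remaining sections contain the proofs.

## 2. Constructions and basic definitions

### 2.1 The variational problem

Put $\sigma(dx)=m(x)\pi(dx)$ and $s=\sigma(\mathcal S)$, so that $G_n$ has about $sn$ edges. Define
$$\bar\kappa(y)=\int\kappa(x,y)\,\sigma(dx),\qquad Kg(x)=\int\kappa(x,y)g(y)\,\sigma(dy).$$

**Assumption 2.1.** We have $0<\bar\kappa<\infty$ a.e., and there is a measurable $g>0$ such that

(i) $Kg$ is essentially bounded;

(ii) $\int\log(g\bar\kappa)\,d\sigma>-\infty$.

The assumption holds with $g=1$ whenever $\sup_x\int\kappa(x,y)\pi(dy)<\infty$ and $\inf\bar\kappa>0$. This covers examples (a), (c) and (d), and example (b) with bounded fitness. On a closed $d$-dimensional manifold, with a density bounded above and below, it also covers $\kappa=\mathbf 1\{\operatorname{dist}\le r\}$ and $\kappa=\operatorname{dist}^{-\alpha}$ for $0<\alpha<d$.

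On the convex set $\mathcal U=\{g>0: Kg<1\text{ a.e.}\}$ define
$$J(g)=\int\log(g\bar\kappa)\,d\sigma+\int\log(1-Kg)\,d\sigma\ \in[-\infty,\infty).$$
Conditions (i) and (ii) together say exactly that $J^*:=\sup J>-\infty$.

**Lemma 2.2.** Under Assumption 2.1, $J$ has a maximizer $u$, unique up to null sets. With $\phi=Ku$,
$$q(y):=1-u(y)\int\frac{\kappa(x,y)}{1-\phi(x)}\,\sigma(dx)\ \ge0\qquad\text{for a.e. }y.$$

We write $\bar\phi=\operatorname{ess\,sup}\phi\le1$ and
$$\mathfrak q=\int q\,d\sigma=2s-\int\frac{d\sigma}{1-\phi}.\tag{2.1}$$
We will see that $\phi(x)$ acts as the fitness of type $x$, and that $q(y)$ is the probability that an edge sent by type $y$ joins the condensate. For finite $\mathcal S$, the quantity $\phi_a$ of [1] equals $2\phi(a)$.

### 2.2 The limit tree

A *mark* $z=(x,a,W)$ consists of a type, an age and a weight. Age $a$ corresponds to birth at time $ne^{-a}$. Let $\Pi$ be the law under which $x\sim\pi$, $a\sim\mathrm{Exp}(1)$ independently, and $W\sim\mathrm{Gamma}(m(x),1)$ given $(x,a)$. For $z=(x,a,W)$ and $z'=(y,b,W')$ put
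$$k(z',z)=\mathbf 1\{b<a\}\,W e^{\,b+\phi(x)(a-b)}\,\kappa(x,y)u(y).$$
Direct integration gives
$$\int k(z',z)\,\Pi(dz)=1-q(y),\qquad \int m(y)k(z',z)\,\Pi(dz')=W\big(e^{\phi(x)a}-1\big).$$

**Definition 2.3.** The tree $\mathcal T$ is grown from a root $o$ with mark law $\Pi$ by two rules, applied independently at every vertex.

- A vertex with mark $z$ receives edges from new vertices whose marks form a Poisson process of intensity $m(y)k(z',z)\Pi(dz')$. Each new vertex uses one of its slots, chosen uniformly, for this edge.
- Each unused slot of a vertex with mark $z'$ is joined to a new vertex with mark law $k(z',z)\Pi(dz)$. With the remaining probability $q(y)$, the slot stays empty.

As in $G_n$, the degree of a vertex is its number of slots plus its in-degree.

A Poisson process with intensity $W\phi e^{\phi t}dt$, where $W$ is Gamma distributed, is a Yule process. So the in-component of $o$ is a branching process stopped at an independent $\mathrm{Exp}(1)$ time. In it, an individual of type $x$ with $j$ children has a child of type in $dy$ at rate $(m(x)+j)\kappa(x,y)u(y)\sigma(dy)$. Since $\phi\le1$ and $m\le\bar m$, this component is almost surely finite.

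### 2.3 Local weak convergence

Fix any measurable map $\chi$ from $\mathcal S$ to a finite set of colours, such that $m$ is a function of $\chi$. Decorate each vertex with its colour and degree, and each edge with its direction and slot number. Isomorphisms must preserve decorations.

Write $B_r(G,v)$ for the subgraph induced by the vertices within undirected distance $r$ of $v$. Write $G^D$ for the subgraph induced by the vertices of degree at most $D$, with the decorations inherited from $G$.

## 3. Main results: General attribute spaces

Assumption 2.1 is in force except in Proposition 3.5.

### 3.1 The variational principle

**Theorem 3.1.** Almost surely,
$$\int\Big|\frac{u(y)Z_n(y)}{n}-1\Big|\,\sigma(dy)\longrightarrow0.$$

### 3.2 Local weak convergence

**Theorem 3.2.** The following hold almost surely.

(a) For all $D$ and $r$, and every rooted decorated graph $\mathbf t$,
$$\frac1n\#\{v:\ d_n(v)\le D,\ B_r(G_n^D,v)\cong\mathbf t\}\longrightarrow \mathbb P\big(\deg o\le D,\ B_r(\mathcal T^D,o)\cong\mathbf t\big).$$

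(b) The empirical law of the in-components of $G_n$ converges in total variation to the law of the in-component of $o$.

(c) If $\mathfrak q=0$, then $G_n$ converges to $\mathcal T$ in the Benjamini–Schramm sense. If $\mathfrak q>0$, then $G_n$ has no locally finite limit.

### 3.3 Degree distribution and condensation

**Theorem 3.3.**

(a) For every measurable $A$ and every $j$, almost surely,
$$\frac1n\#\{v:X_v\in A,\ d_n(v)=j\}\longrightarrow\int_A\frac{\mathbf 1\{j\ge m(x)\}}{1+j\phi(x)}\prod_{i=m(x)}^{j-1}\frac{i\phi(x)}{1+i\phi(x)}\ \pi(dx).$$
Thus the degree of type $x$ has tail exponent $1/\phi(x)$ and mean $m(x)/(1-\phi(x))$.

(b) Almost surely,
$$\lim_{D\to\infty}\lim_{n\to\infty}\frac1n\sum_{v:\,d_n(v)>D}d_n(v)=\mathfrak q,\qquad \lim_{D\to\infty}\lim_{n\to\infty}\frac1n\sum_{v:\,d_n(v)>D}d_n(v)\big(1-\phi(X_v)\big)=0.$$

(c) We have $\mathfrak q=0$ if and only if some $g\in\mathcal U$ solves
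$$g(y)\int\frac{\kappa(x,y)}{1-Kg(x)}\,\sigma(dx)=1\quad\text{a.e.}\tag{3.1}$$
In that case $g=u$. If $\bar\phi<1$, then $\mathfrak q=0$.

(d) Let $\mathcal S$ be a compact metric space, let $\pi$ have full support, and let $\kappa$ be continuous and positive. Almost surely, every weak limit point of $\mu_n$ equals $\sigma/(1-\phi)$ plus a measure of mass $\mathfrak q$ carried by $\{\phi=1\}$. In particular, $\mu_n$ converges if $\mathfrak q=0$ or if $\{\phi=1\}$ is a single point.

We say that the network *condenses* if $\mathfrak q>0$. A fraction $\mathfrak q/s$ of all edges then points to a vanishing fraction of the vertices, whose types have $\phi$ close to one.

**Remark.** For $m\equiv1$, equation (3.1) is the left-eigenvector identity [1, Proposition 3.7] behind the notion of resolvability in [1]. It always has a solution when $\mathcal S$ is finite. In general it has one exactly when there is no condensation.

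### 3.4 Asymptotics for global functionals

**Theorem 3.4.** Suppose $0<\inf\kappa\le\sup\kappa<\infty$.

(a) Almost surely, $\max_v d_n(v)=n^{\bar\phi+o(1)}$.

(b) If $\mathcal S$ is finite and $\pi(a)>0$, then $n^{-\phi(a)}\max\{d_n(v):X_v=a\}$ converges almost surely to a finite, strictly positive limit.

Part (b) is Conjecture 3.15 of [1], here with arbitrary out-degrees.

### 3.5 Necessity of the assumption, and failure of weak convergence

**Proposition 3.5.** Suppose only that $0<\bar\kappa<\infty$ a.e.

(a) If, with positive probability, $Z_n/n$ converges in measure to a finite function, then (i) holds for some $g>0$.

(b) There is a model with $m\equiv1$ in which the proportion of leaves almost surely does not converge.

(c) There is a model with $m\equiv1$, $\mathcal S\subset\mathbb R^2$ compact and $\kappa$ Lipschitz with values in $[1,4]$, in which $\mu_n$ almost surely does not converge weakly.

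Part (b) shows that Theorem 3.2 fails if (i) and (ii) are dropped. The model in (c) satisfies Assumption 2.1, so its local limit exists even though its condensate keeps moving.

## 4. Applications to homophily and network sampling

### 4.1 Condensation caused by homophily

In the fitness model, condensation is driven by types that are intrinsically better than the others. The next two results show that a preference for similar types suffices. In both, $m$ is constant.

**Theorem 4.1 (The role of dimension).**

(a) Let $\mathcal S$ be a closed Riemannian manifold of dimension one or two. Let $\pi$ have a density bounded away from zero, and let $\kappa$ be positive and $C^2$. Then $\bar\phi<1$, so there is no condensation. The same holds in example (d).

(b) For every $d\ge3$, the sphere $\mathbb S^d$ carries a smooth positive density and a smooth positive kernel, strictly decreasing in the distance, for which the network condenses at a single point.

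**Theorem 4.2 (Uniform types in a ball).** Let $\pi$ be uniform on the unit ball of $\mathbb R^d$, and let $\kappa(x,y)=e^{-\beta|x-y|^2}$ with $\beta>0$.

(a) If $\beta=2$ and $d\ge8$, then $\mathfrak q/s\ge1/10$ and the condensate sits at the centre.

(b) For fixed $\beta$, as $d\to\infty$,
$$\frac{\mathfrak q}{s}\longrightarrow\Big(2-\frac1{1-e^{-\beta}}\Big)^+.$$
This limit is positive exactly when $\beta>\log2$.

So even when types are uniformly distributed, the rare vertices that are moderately close to everybody can collect a fixed share of all links.

### 4.2 Ranking and sampling

For $c\in(0,1)$, the normalized PageRank of $v$ is $(1-c)$ times a sum over the directed paths ending at $v$, including the empty path. Each path has weight $\prod c/m(X_w)$, the product being over the tails $w$ of its edges. Define
$$Q(y,dx)=\frac{\kappa(x,y)u(y)}{1-\phi(x)}\,\sigma(dx).$$

**Corollary 4.3.**

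(a) Almost surely, the joint empirical law of colour and PageRank converges to the corresponding law at the root of $\mathcal T$.

(b) Start at a uniform vertex and follow a uniformly chosen outgoing edge $\ell$ times. Let $E$ be the event that the walk meets only degrees at most $D$ and ends at a type in $A$. Almost surely,
$$\lim_{D\to\infty}\lim_{n\to\infty}\mathbb P(E\mid G_n)=\pi Q^\ell(A).$$

(c) If $0<\inf\kappa\le\sup\kappa<\infty$, then
$$\pi Q^\ell(\mathcal S)\le\Big(1-\frac{\mathfrak q\inf\kappa}{2s\sup\kappa}\Big)^{\ell}.$$

For such kernels, in the condensed phase, a walk-based sampler reaches the condensate within a number of steps that is tight in $n$. Uniform sampling never finds it.

## 5. Discussion

### 5.1 Related work

**Finitely many types.** Jordan [16] found the degree distribution using a convex Lyapunov function on the simplex. Our functional $J$ is the dual of that function. The idea of counting finite subtrees by stochastic approximation comes from [1]. Borgs, Henning, van der Hofstad and Litvak [6] observe that the argument of [1] has no evident undirected version. To our knowledge, Theorem 3.2(c) is new even for finite $\mathcal S$ when $m\not\equiv1$. With one type, $\mathcal T$ is the Pólya point tree of [3]; see also [14].

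**Fitness.** Condensation in example (b) was predicted in [4] and proved in [5, 9]. See [13] for a related model with neighbourhood influence. In those models all newcomers weigh the old vertices in the same way, so the unknown is a single constant. Here it is a function.

**General type spaces.** Ferretti and Cortelezzi [10] and Ferretti et al. [11] derived self-consistency equations non-rigorously, and predicted condensation when these have no solution. Theorem 3.3(c) proves such a criterion. Homogeneous spaces were treated in [12, 15].

The closest rigorous work is [16, Theorem 2.1]. It asserts that $\mu_n$ converges weakly when $\mathcal S$ is compact and $\kappa$ is positive and log-Lipschitz, and the degree bounds for infinite spaces in [16] rest on it. Proposition 3.5(c) is a counterexample to that assertion. The gap is in Section 4.2 of the arXiv version. In the notation used there, $\phi_0\le2/(1+t)$ is deduced from $\phi_0(\nu_0+t(1-\nu_0))\le1$ and $\nu_0\le1/2$, but this step would need $\nu_0\ge1/2$. The finite-type results of [16] are unaffected, and Theorem 3.3(a) sharpens its degree bounds to an exact limit.

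**Other sources.** Step 3 in Section 6 is a form of the optimality inequality for log-optimal portfolios, as in Cover [7]. Section 9 adapts the martingale method of Móri [17]. The integral test behind Theorem 4.1 is the one familiar from the ideal Bose gas.

### 5.2 Future work

We do not know whether the logarithmic moment (ii) can be dropped when (i) is kept. We have not described the individual degrees inside the condensate. Sublinear attachment is not treated here; see [2] for two types.

### 5.3 Organization of the proofs

Section 6 proves Lemma 2.2 and Theorem 3.1, and Section 7 proves Theorem 3.2. Section 8 treats condensation and the counterexamples, Section 9 the maximal degree, and Section 10 the applications. Throughout, $\mathcal F_n$ is generated by $G_1,\dots,G_n$ and their types.

## 6. Proofs: The variational principle

Replacing $\kappa(x,y)$ by $\kappa(x,y)/\bar\kappa(y)$ and $g$ by $g\bar\kappa$ changes neither the network nor $J$. In Sections 6 and 7 we therefore assume $\bar\kappa=1$. Then $\int Kg\,d\sigma=\int g\,d\sigma$. We write $\|\cdot\|$ for the norm of $L^1(\sigma)$.

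### 6.1 The maximizer and its stability

For $\delta>0$ let
$$J_\delta=\sup\Big\{\int(\log g+\log w)\,d\sigma:\ 0<g\le1,\ 0<w\le2,\ \|(Kg+w-1)^+\|\le\delta\Big\}.$$

**Lemma 6.1.** The conclusions of Lemma 2.2 hold. Moreover, $u\le1$, and $J_\delta\downarrow J^*$ as $\delta\downarrow0$.

*Proof.* Let $g\in\mathcal U$. Since $-\log(1-t)$ has derivative at least one on $[0,1)$, replacing $g$ by $g\wedge1$ raises the second term of $J$ by at least
$$\int K(g-1)^+\,d\sigma=\int(g-1)^+\,d\sigma\ge\int\log^+g\,d\sigma.$$
So $J(g\wedge1)\ge J(g)$, and hence $J_+:=\lim_{\delta\downarrow0}J_\delta\ge J^*$.

Take pairs $(g_i,w_i)$ admissible for $\delta=1/i$, with values tending to $J_+$. They are bounded in $L^2(\sigma)$. By Mazur's lemma, suitable convex combinations of their tails converge a.e. to a pair $(u,w)$ with $u\le1$. The objective is concave and the constraint is convex, so Fatou's lemma gives
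$$Ku+w\le1\ \text{ a.e.},\qquad\int(\log u+\log w)\,d\sigma\ge J_+.$$
Thus $u\in\mathcal U$ and $J(u)\ge J_+\ge J^*$. So $u$ is a maximizer and $J_+=J^*$. Uniqueness follows from strict concavity.

For measurable $B$, monotone convergence gives
$$0\ge\lim_{t\downarrow0}\frac{J(u-tu\mathbf 1_B)-J(u)}t=-\sigma(B)+\int\frac{K(u\mathbf 1_B)}{1-\phi}\,d\sigma=-\int_Bq\,d\sigma.$$
Hence $q\ge0$ a.e. ∎

### 6.2 Proof of Theorem 3.1

Fix $\varepsilon\in(0,1/\bar m)$ and $T\ge1$. Constants $C$ depend only on $\bar m$. Asymptotic statements hold almost surely, with $\varepsilon$ and $T$ fixed.

**Regularization.** Since $d_n(v)\ge m(X_v)$, the strong law and Fubini's theorem give, for a.e. $y$,
$$\liminf_n Z_n(y)/n\ge1,\qquad\max_{v\le n}\kappa(X_v,y)=o(n).\tag{6.1}$$
Also $\mu_n(\mathcal S)\to2s$. Define
$$Y_n(y)=Z_n(y)+\max_{i\le n}\big(i-Z_i(y)\big)^+,\qquad g_n=n/Y_n.$$
Then $0<g_n\le1$ and $Y_{n+1}-Y_n\ge Z_{n+1}-Z_n$. The ratio $(Y_n-Z_n)/n$ lies in $[0,1]$ and tends to zero a.e. Moreover $Y_n\in L^1(\sigma)$, so $\log g_n$ is integrable.

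**Cells.** For a.e. $x$, the function $\kappa(x,\cdot)$ lies in the separable space $L^1(\sigma)$. Cover that space by countably many balls of diameter $\varepsilon$, take preimages, make them disjoint, and keep finitely many. This gives a measurable partition $A_0,A_1,\dots,A_l$ of $\mathcal S$ such that $\int_{A_0}(1+K1)\,d\sigma\le\varepsilon$ and, for $j\ge1$,
$$\sigma(A_j)>0,\qquad\|\kappa(x,\cdot)-\kappa(x',\cdot)\|\le\varepsilon\quad\text{for }x,x'\in A_j.$$
Call $A_1,\dots,A_l$ the cells, and put
$$f_n(x)=\int\big(\kappa(x,y)\wedge\varepsilon n\big)g_n(y)\,\sigma(dy),\qquad w_n=\sum_{j=1}^l\frac{\sigma(A_j)}{\mu_n(A_j)}\mathbf 1_{A_j}.$$
The strong law gives $w_n\le1+o(1)$. Both $f_n$ and $\phi$ oscillate by at most $\varepsilon$ on each cell. We also have
$$\|Kg_n-f_n\|\to0,\qquad\int f_n\,d\mu_n\to s.\tag{6.2}$$
The first limit holds because $\kappa$ is integrable. For the second, note that $g_n(y)\int(\kappa(x,y)\wedge\varepsilon n)\mu_n(dx)\le1$. By (6.1), for a.e. $y$ this quantity eventually equals $Z_n(y)/Y_n(y)$, which tends to one.

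**Increments.** The measure $\xi_{n+1}=(n+1)\mu_{n+1}-n\mu_n$ records the types at both ends of the new edges. Its mass is at most $2\bar m$. Since $Z_n\le Y_n$, every $\mathcal F_n$-measurable function $h\ge0$ satisfies
$$\mathbb E[\xi_{n+1}(h)\mid\mathcal F_n]\ge\int h\,d\sigma+\int hf_n\,d\mu_n.\tag{6.3}$$
If the $h_n$ are $\mathcal F_n$-measurable and uniformly bounded, then
$$\sum_n\frac1n\Big(\xi_{n+1}(h_n)-\mathbb E[\xi_{n+1}(h_n)\mid\mathcal F_n]\Big)\quad\text{converges a.s.},\tag{6.4}$$
because its partial sums form an $L^2$-bounded martingale.

Our approximate Lyapunov function is
$$L_n=-\int\log g_n\,d\sigma-\int_{A_0^c}\log w_n\,d\sigma.$$

**Step 1: $L_n$ almost increases.** We have
$$L_{n+1}-L_n\ge\int\log\frac{Y_{n+1}}{Y_n}\,d\sigma+\sum_{j=1}^l\sigma(A_j)\log\Big(1+\frac{\xi_{n+1}(A_j)}{n\mu_n(A_j)}\Big)-\frac{2s}n.$$
Furthermore,
$$\frac{Y_{n+1}(y)}{Y_n(y)}\ge1+\frac{g_n(y)}n\int\big(\kappa(x,y)\wedge\varepsilon n\big)\,\xi_{n+1}(dx).$$
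Use $\log(1+z)\ge(1-\bar m\varepsilon)z$ for $0\le z\le2\bar m\varepsilon$. With $\psi_n=f_n+w_n$ and $h_n=\psi_n\wedge2$, we obtain for large $n$
$$L_{n+1}-L_n\ge\frac{(1-\bar m\varepsilon)\,\xi_{n+1}(h_n)-2s}{n}.$$

The measures $\sigma$ and $w_n\mu_n$ give the same mass to each cell, and $h_n$ oscillates by at most $\varepsilon$ on each cell. Hence $\int h_n\,d\sigma\ge\int h_nw_n\,d\mu_n-\varepsilon s$. Also $z(z\wedge2)\ge2z-1$ for all $z\ge0$. By (6.3),
$$\mathbb E[\xi_{n+1}(h_n)\mid\mathcal F_n]\ge\int h_n\psi_n\,d\mu_n-\varepsilon s\ge2\int\psi_n\,d\mu_n-\mu_n(\mathcal S)-\varepsilon s.$$
By (6.2), $\int\psi_n\,d\mu_n\to s+\sigma(A_0^c)\ge2s-\varepsilon$. So the right side is at least $2s-C\varepsilon-o(1)$.

Put $n_0=\lceil e^{-T}N\rceil$. Summing over $n$ and using (6.4) gives
$$L_N\ge\max_{n_0\le n<N}L_n-C\varepsilon T-o(1)\qquad(N\to\infty).\tag{6.5}$$

**Step 2: the average of $L_n$ is almost optimal.** For each cell,
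$$\log\frac{\mu_{n+1}(A_j)}{\mu_n(A_j)}=\frac1n\Big(\frac{\xi_{n+1}(A_j)}{\mu_n(A_j)}-1\Big)+O(n^{-2}).$$
By (6.3), the conditional mean of $\xi_{n+1}(A_j)/\mu_n(A_j)$ is at least $f_n(x)+w_n(x)-\varepsilon$, for every $x\in A_j$. Sum over $n$ and apply (6.4) to $(w_n\wedge2)\mathbf 1_{A_j}$. Uniformly in $x\in A_j$, this gives
$$\sum_{n=n_0}^{N-1}\frac{f_n(x)+w_n(x)-1-\varepsilon}n\le\log\frac{\mu_N(A_j)}{\mu_{n_0}(A_j)}+o(1)\le\frac{\mu_N(A_j)}{\sigma(A_j)}+o(1).$$

Let $\langle\cdot\rangle$ denote the average over $n_0\le n<N$ with weights proportional to $1/n$. These weights have total $T+o(1)$. Dividing by this total and integrating over the cells yields
$$\int_{A_0^c}\big(\langle f\rangle+\langle w\rangle-1\big)^+\,d\sigma\le\varepsilon s+\frac{2s}T+o(1).$$
By (6.2) and the choice of $A_0$, for large $N$,
$$\big\|\big(K\langle g\rangle+\langle w\rangle+\mathbf 1_{A_0}-1\big)^+\big\|\le\delta:=(s+2)\varepsilon+\frac{2s}T.\tag{6.6}$$
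So the pair $(\langle g\rangle,\langle w\rangle+\mathbf 1_{A_0})$ is admissible for $J_\delta$. Jensen's inequality gives $-\langle L\rangle\le J_\delta$. Together with (6.5),
$$\liminf_N L_N\ge-J_\delta-C\varepsilon T.\tag{6.7}$$

It is essential here that $\delta$ does not depend on the number or the sizes of the cells. This lets us choose $\varepsilon$ after $T$.

**Step 3: near-optimality forces convergence.** Since $\int uZ_n\,d\sigma=n\int\phi\,d\mu_n$,
$$\int\frac u{g_n}\,d\sigma+\int(1-\phi)\,d\mu_n=2s+o(1).$$
Almost surely $\phi(X_v)<1$ for all $v$. Using the oscillation bound on $\phi$, and then $z\ge1+\log z$,
$$\begin{aligned}\int(1-\phi)\,d\mu_n&\ge\int_{A_0^c}\frac{1-\phi}{w_n}\,d\sigma-\varepsilon\mu_n(\mathcal S)\\&\ge s+\int\log(1-\phi)\,d\sigma-\int_{A_0^c}\log w_n\,d\sigma-C\varepsilon-o(1).\end{aligned}$$
Let $\Psi(z)=z-1-\log z\ge0$. The last two displays give
$$\int\Psi(u/g_n)\,d\sigma\le-L_n-J^*+C\varepsilon+o(1).$$
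By (6.7),
$$\limsup_n\int\Psi(u/g_n)\,d\sigma\le J_\delta-J^*+C\varepsilon(T+1).$$

Take $\varepsilon=T^{-2}$ and let $T\to\infty$ through the integers. By Lemma 6.1, the right side tends to zero. For each $\eta>0$ there is $C_\eta$ with $|z-1|\le\eta+C_\eta\Psi(z)$, so $\|uY_n/n-1\|\to0$. Finally, $\|u(Y_n-Z_n)/n\|\to0$ by bounded convergence. ∎

## 7. Proofs: Local weak convergence

Fix a degree bound $D$. Constants $C$ may now depend on $D$ and on the finite graphs being counted. Define
$$e_n(y)=\sum_{v:\,d_n(v)\le D}\Big|P_n(v\mid y)-\frac{d_n(v)\kappa(X_v,y)u(y)}n\Big|,\qquad\eta_n(y)=\max_{v:\,d_n(v)\le D}P_n(v\mid y).$$

**Lemma 7.1.** Almost surely, $\int(e_n+\eta_n)\,d\pi\to0$.

*Proof.* Let $k_n(y)=n^{-1}\sum_{v\le n}\kappa(X_v,y)$. By the strong law and Scheffé's lemma, $k_n$ converges a.e. and in $L^1(\pi)$. Where $Z_n>0$ we have $e_n\le D\,|n/Z_n-u|\,k_n$, so $e_n\to0$ in measure by Theorem 3.1. The bound $e_n\le1+Dk_n$ gives uniform integrability. Finally, $\eta_n\le1$ and $\eta_n(y)\le e_n(y)+D\max_{v\le n}\kappa(X_v,y)/n$, so (6.1) completes the proof. ∎

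### 7.1 Patterns

A *pattern* is a finite directed tree $F$ with three further pieces of data:

- an integer $m_v\in\{1,\dots,\bar m\}$ for each vertex $v$;
- distinct slot numbers in $\{1,\dots,m_v\}$ for the edges leaving $v$;
- a set of *closed* vertices, which contains the head of every edge.

Let $d_v$ be $m_v$ plus the in-degree of $v$ in $F$. We take $D\ge\max_v d_v$.

An *embedding* is an injective map $\iota$ into $G_n$ or $\mathcal T$ that preserves the numbers $m_v$, the edges and their slots, and gives each closed vertex $v$ degree exactly $d_v$. A *box* is a measurable product set $A=\prod_vA_v$ with $m=m_v$ on $A_v$. Let $N_n(F,A)$ count the embeddings in $G_n$ whose vector of types lies in $A$.

A slot has only one target, and a closed vertex has at most $D$ incoming edges. Therefore
$$\text{each vertex of }G_n\text{ belongs to at most }C\text{ embeddings of }F.\tag{7.1}$$

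Call $w$ a *source* if it has no incoming edge in $F$. If $w$ is a source and $w\to v$, let $F_{w,v}$ be the component of $F-w$ containing $v$. In it, $v$ remains closed, with prescribed degree $d_v-1$. Put $\lambda_F(x)=\sum_{v\text{ closed}}d_v\phi(x_v)$.

**Lemma 7.2.** Fix any vertex of $F$. The expected number of embeddings in $\mathcal T$ that send it to $o$ and have types in $A$ is $\int_A\theta_F\,d\pi^{\otimes F}$. The density $\theta_F$ does not depend on the chosen vertex, and
$$(1+\lambda_F)\,\theta_F=\sum_{w\text{ source}}\ \prod_{v:\,w\to v}(d_v-1)\,\kappa(x_v,x_w)\,u(x_w)\,\theta_{F_{w,v}}.\tag{7.2}$$

*Proof.* Explore $F$ away from the chosen vertex. An edge $w\to v$ crossed from $w$ to $v$ contributes $k(z_w,z_v)\Pi(dz_v)$, by definition. Crossed from $v$ to $w$, it contributes $k(z_w,z_v)\Pi(dz_w)$, by the multivariate Mecke formula [18, Chapter 4]. Here the factor $m_w$ in the intensity cancels the probability of the prescribed slot. A closed vertex also contributes the probability $\exp(-W(e^{\phi a}-1))$ that its Poisson process has no further points.

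For $W\sim\mathrm{Gamma}(m,1)$,
$$\mathbb E\big[W^je^{-W(e^{\phi a}-1)}\big]=\frac{(m+j-1)!}{(m-1)!}\,e^{-(m+j)\phi a}.$$
Integrating out the weights therefore gives
$$\theta_F(x)=\int\prod_{w\to v}\mathbf 1\{a_w<a_v\}\,e^{(1-\phi(x_v))a_w}\kappa(x_v,x_w)u(x_w)\prod_{v\text{ closed}}\frac{(d_v-1)!}{(m_v-1)!}e^{-m_v\phi(x_v)a_v}\prod_ve^{-a_v}\,da_v.$$

Split this integral according to the vertex $w$ of smallest age, which must be a source. Since $F$ has one more vertex than it has edges, adding $t$ to all ages multiplies the integrand by $e^{-(1+\lambda_F)t}$. Integrating over $a_w$ thus produces the factor $(1+\lambda_F)^{-1}$. What remains is the integral with $a_w=0$, which factorizes over the components of $F-w$. This is (7.2). ∎

**Proposition 7.3.** For every pattern $F$ and box $A$, almost surely $N_n(F,A)/n\to\int_A\theta_F\,d\pi^{\otimes F}$.

*Proof.* We use induction on the number of vertices. The argument includes the one-vertex case, in which the products below are empty. Write $N_n=N_n(F,A)$. By (7.1), its increments are bounded.

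*Losses.* An embedding $\iota$ is lost at step $n+1$ exactly when one of its closed vertices receives an edge. By Bonferroni's inequalities, this has conditional probability $\sum_{v\text{ closed}}\int P_n(\iota v\mid y)\,\sigma(dy)$, up to an error of at most
$$C\int\eta_n(y)\sum_{v\text{ closed}}P_n(\iota v\mid y)\,\pi(dy).$$
Sum over $\iota$, and use (7.1) and Lemma 7.1. The expected number of lost embeddings is
$$\frac1n\sum_\iota\lambda_F(X_\iota)+o(1),$$
where $X_\iota$ is the vector of types of $\iota$.

*Gains.* A new embedding maps a source $w$ to vertex $n+1$. It consists of disjoint embeddings of the patterns $F_{w,v}$ in $G_n$. The prescribed slots of $n+1$ must hit the images of the vertices $v$, and its other slots must avoid the closed vertices.

Let $S_n^{w,v}(y)=\sum_\iota P_n(\iota v\mid y)$, summed over embeddings of $F_{w,v}$ with types in the corresponding factor $A'$ of $A$. By (7.1), $S_n^{w,v}\le C$. Each embedding meets at most $C$ others, and a slot hits a given closed vertex with probability at most $\eta_n(y)$. Ignoring disjointness and avoidance therefore costs at most $C\eta_n(y)$, and the expected gain is
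$$\sum_{w\text{ source}}\int_{A_w}\prod_{v:\,w\to v}S_n^{w,v}(y)\,\pi(dy)+o(1).$$

Fix $y$ and approximate $\kappa(\cdot,y)$ from below by simple functions. The induction hypothesis applies to each simple function. By (7.1) and the strong law, the error made by the approximation is asymptotically at most $C$ times its $L^1(\pi)$ error. Hence, almost surely,
$$\frac1n\sum_\iota\kappa(X_{\iota v},y)\longrightarrow\int_{A'}\kappa(x_v,y)\,\theta_{F_{w,v}}\,d\pi^{\otimes F_{w,v}}.$$
By Fubini's theorem, almost surely this holds for a.e. $y$. Lemma 7.1 then shows that $S_n^{w,v}(y)$ converges in measure to $(d_v-1)u(y)$ times this limit. By bounded convergence and (7.2), the expected gain tends to
$$b=\int_A(1+\lambda_F)\,\theta_F\,d\pi^{\otimes F}.$$

*Conclusion.* Suppose first that $\phi$ oscillates by at most $\varepsilon$ on each $A_v$. Then $\lambda^-\le\lambda_F\le\lambda^+$ on $A$, with $0\le\lambda^-$ and $\lambda^+-\lambda^-\le C\varepsilon$. So
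$$b-\lambda^+\frac{N_n}n-o(1)\le\mathbb E[N_{n+1}-N_n\mid\mathcal F_n]\le b-\lambda^-\frac{N_n}n+o(1).$$
For $\lambda=\lambda^\pm$, the increments of $n^\lambda N_n$ are
$$(n+1)^\lambda\big(N_{n+1}-N_n+\lambda N_n/n+O(1/n)\big).$$
The sum of their martingale parts is $o(n^{1+\lambda})$, by the strong law for martingales. Therefore all limit points of $N_n/n$ lie between $b/(1+\lambda^+)$ and $b/(1+\lambda^-)$. They are thus within a factor $1+C\varepsilon$ of $\int_A\theta_F\,d\pi^{\otimes F}$.

Since $0\le\phi\le1$, every box is, up to null sets, a finite disjoint union of such boxes. Summing and letting $\varepsilon\to0$ finishes the proof. ∎

### 7.2 Proof of Theorem 3.2

**Short cycles are rare.** Fix $\ell$. Call a cycle *light* if it has length at most $\ell$ and the head of each of its edges has degree at most $D$. Two parallel edges count as a cycle. Degrees only increase, so a light cycle of $G_n$ was light when it was created.

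To create a light cycle, vertex $n+1$ must send two slots to vertices $v,v'$ of degree at most $D$. These must be equal, or joined by a short path whose heads have degree at most $D$. There are at most $C$ such paths from any $v$. So at most $C$ light cycles are created at this step, and the conditional probability of creating any is at most $C\int\eta_n\,d\pi$. By Lemma 7.1 and the strong law for martingales, $G_n$ has $o(n)$ light cycles.

**Subgraph counts.** Let $H$ be a finite connected rooted decorated graph, and count its injective homomorphisms into $G_n^D$. If $H$ contains a cycle, there are $o(n)$ of them.

If $H$ is a tree, close all its vertices. At each vertex add the incoming edges that its degree decoration requires but $H$ lacks, with new non-closed vertices as their tails. Choosing the numbers $m_v$ and the slots of the new vertices gives finitely many patterns.

Each copy of $H$ extends to an embedding of one of these patterns in a fixed number of ways, namely the product of the factorials of the numbers of added edges. The only exceptions are copies whose extension is not injective. Such a copy meets a light cycle, for $\ell=|H|+1$, so there are $o(n)$ of them. In $\mathcal T$ there are no exceptions.

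By Proposition 7.3 and Lemma 7.2, the number of copies of $H$, divided by $n$, converges to the expected number of copies in $\mathcal T^D$ rooted at $o$.

**From counts to neighbourhoods.** There are finitely many possible balls of radius $r$ with degrees at most $D$. Order them by their total number of vertices and edges. The matrix that counts rooted injective homomorphisms between them is triangular with positive diagonal. The indicator of each ball is therefore a finite linear combination of the counts just studied. This proves (a).

Degrees are part of the decoration. So the event that an in-component equals a given finite tree can be read from a ball of $G_n^D$, for large $D$ and $r$. The in-component of $o$ is finite, so the limiting probabilities sum to one. This proves (b).

If $\mathfrak q=0$, then $\mathcal T$ is locally finite and has no empty slots, and the same argument applies to its full balls. If $\mathfrak q>0$, then (a) shows, for every $D$, that asymptotically a fraction at least $\int q\,d\pi>0$ of the vertices is within distance one of a vertex of degree greater than $D$. This proves (c). ∎

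## 8. Proofs: Condensation and counterexamples

### 8.1 Proof of Theorem 3.3

(a) Given its type $x$, the degree of $o$ is a birth process started at $m(x)$, with rate $j\phi(x)$ in state $j$, observed at an $\mathrm{Exp}(1)$ time. This gives the stated law and mean. Apply Theorem 3.2(b).

(b) Let $\mu_n^D$ be the part of $\mu_n$ due to vertices of degree at most $D$. By (a) and uniform approximation by simple functions, each bounded measurable $h$ satisfies, almost surely,
$$\lim_{D\to\infty}\lim_{n\to\infty}\int h\,d\mu_n^D=\int\frac{h}{1-\phi}\,d\sigma.\tag{8.1}$$
Take $h=1$, and compare with $\mu_n(\mathcal S)\to2s$ and (2.1). This gives the first limit. By Theorem 3.1,
$$\int(1-\phi)\,d\mu_n=\mu_n(\mathcal S)-\frac1n\int uZ_n\,d\sigma\longrightarrow s.$$
Taking $h=1-\phi$ in (8.1) gives the second limit.

(c) If $\mathfrak q=0$, then $u$ solves (3.1). Conversely, let $g$ solve it. Multiplying (3.1) by $1$ and by $u/g$, and integrating, gives
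$$\int\frac{Kg}{1-Kg}\,d\sigma=s,\qquad\int\frac ug\,d\sigma=\int\frac{Ku}{1-Kg}\,d\sigma\le2s.$$
Since $\log z\le z-1$,
$$J(u)-J(g)\le\int\Big(\frac ug-1\Big)\,d\sigma+\int\frac{Kg-Ku}{1-Kg}\,d\sigma=0.$$
Hence $g=u$ and $\mathfrak q=0$. If $\bar\phi<1$, then $t\mapsto J(tu)$ has an interior maximum at $t=1$. Its derivative there is $\mathfrak q$, so $\mathfrak q=0$.

(d) Here $\phi$ is continuous and at most one. Apply (8.1) to a countable dense set of continuous functions, and use (b). ∎

### 8.2 Proof of Proposition 3.5

(a) Normalize $\bar\kappa=1$. The derivation of (6.6) used neither (i) nor (ii). On the given event, $g_n$ converges boundedly in measure to some $g>0$, so $K\langle g\rangle\to Kg$ in $L^1(\sigma)$. Then (6.6) gives $\|(Kg-1)^+\|\le\delta$ for arbitrarily small $\delta$. Thus $Kg\le1$ a.e.

**A common construction for (b) and (c).** Take $m\equiv1$. There are rare types $x_1,x_2,\dots$ with probabilities $p_j>0$, and a base type $x_0$ that carries all unassigned probability.

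Let $\pi^k$ be obtained by moving the mass of $x_{k+1},x_{k+2},\dots$ to $x_0$. This finite model has $\bar\phi<1$. By Theorem 3.3 its measure $\mu_n$ converges to $\mu=\pi^k/(1-\phi)$, which has mass 2. Below we exhibit a statistic whose limit under $\pi^k$ lies in one of two separated ranges, according to the parity of $k$. This will hold however small the $p_j$ are.

Having chosen $p_1,\dots,p_k$, choose $n_k>n_{k-1}$ so that under $\pi^k$ the statistic at time $n_k$ is within $0.005$ of its limit with probability at least $1-2^{-k}$. Then require $\sum_{j>k}p_j\le2^{-k}/n_k$. The true model can be coupled to agree with the truncated one up to time $n_k$ with probability at least $1-2^{-k}$. By the Borel–Cantelli lemma, the statistic almost surely oscillates.

(c) Let $x_0=(1,0)$ and $x_j=(F_j,(-1)^j)$, where $F_j=4-1/j$. Let $\mathcal S$ be the closure of these points, and let $\kappa(x,y)$ be the first coordinate of $x$. Require $\sum_j4j(j+1)p_j\le0.1$.

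Under $\pi^k$, the function $\phi$ is the first coordinate divided by some $\lambda>F_k\ge3$. Hence $\mu(x_0)\le3/2$. For $1\le j<k$,
$$\mu(x_j)\le\frac{p_j}{1-F_j/F_{j+1}}\le4j(j+1)p_j.$$
It follows that $\mu(x_k)\ge0.4$. The $\mu$-integral of the second coordinate is therefore at least $0.3$ for even $k$ and at most $-0.3$ for odd $k$. This integral is our statistic.

The construction also works from a fixed initial graph with all types equal to $x_0$, as allowed in [16], because the finite-type limit does not depend on the initial graph [16, Section 3].

(b) Add a type $y_0$ of probability $1/2$. Put $F_j=10^{3j}$, and require $\sum p_j\le10^{-3}$ and $\sum p_jF_j<\infty$. Let $V$ consist of $y_0$, $x_0$ and the $x_j$ with $j$ even. Define
$$\kappa(x_0,y_0)=\kappa(y_0,y_0)=1,\qquad\kappa(x_j,y_0)=F_j\ \ (j\ge1),\qquad\kappa(x,y)=\mathbf 1_V(x)\ \ (y\ne y_0).$$
Under $\pi^k$ we have $\phi(x)=a\,\kappa(x,y_0)+b\,\mathbf 1_V(x)$, where
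$$a\sum_x\kappa(x,y_0)\mu(x)=\frac12,\qquad b=\frac1{2\mu(V)}\le0.501.$$
Since $\phi(x_k)<1$, we have $a\kappa(x,y_0)\le10^{-3}$ for $x\ne x_k$. So $\mu(x_j)\le3p_j$ for $1\le j<k$.

If $k$ is even, then $\mu(V)\ge1.997$ and $b\le0.251$. If $k$ is odd, then $\mu(x_k)=p_k+aF_k\mu(x_k)\ge0.498$, so $\mu(V)\le1.502$ and $b\ge0.332$. The limiting proportion of leaves is $\int(1+\phi)^{-1}d\pi^k$. It exceeds $0.79$ for even $k$ and is below $0.76$ for odd $k$. ∎

## 9. Proofs: Maximal degree asymptotics

We prove Theorem 3.4. Put $\phi_n=K(n/Z_n)$. The functions $n/Z_n$ are uniformly bounded, so Theorem 3.1 gives $\sup_x|\phi_n(x)-\phi(x)|\to0$.

**One vertex.** Fix $v$, and for $i\ge v$ let $z_i=(d_{i+1}(v)-d_i(v))/d_i(v)$. Then $\mathbb E[z_i\mid\mathcal F_i]=\phi_i(X_v)/i$. The degrees at which jumps occur are distinct integers, so $\sum_iz_i^2\le2\bar m^2$. Hence $\sum_i(z_i-\phi_i(X_v)/i)$ is an $L^2$-bounded martingale. Since $0\le z-\log(1+z)\le z^2/2$,
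$$M_n(v):=d_n(v)\exp\Big(-\sum_{i=v}^{n-1}\frac{\phi_i(X_v)}i\Big)$$
converges almost surely to a finite, strictly positive limit.

For $k>0$ we have $e^{kz-k^2z^2/2}\le1+kz$ for $z\ge0$. So
$$\exp\sum_{i=v}^{n-1}\Big(kz_i-\frac{k\phi_i(X_v)}i-\frac{k^2z_i^2}2\Big)$$
is a supermartingale. The maximal inequality gives $\mathbb P(\sup_nM_n(v)>v^\eta)\le C_kv^{-k\eta}$. By the Borel–Cantelli lemma, for each $\eta>0$, almost surely
$$\sup_nM_n(v)\le v^\eta\quad\text{for all large }v.\tag{9.1}$$

**Proof of (a).** Each fixed vertex has degree $n^{\phi(X_v)+o(1)}$, which gives the lower bound. For large $v$, (9.1) gives $d_n(v)\le Cv^\eta(n/v)^{\bar\phi+\eta}\le Cn^{\bar\phi+\eta}$. This gives the upper bound.

**Proof of (b).** Discard types of probability zero. We first show that
$$\sum_n\frac{\phi_n(a)-\phi(a)}n\quad\text{converges a.s.}\tag{9.2}$$
On $(0,\infty)^{\mathcal S}$ define
$$\Lambda(\mu)=\sum_b\sigma(b)\Big(\log\mu(b)+\log\sum_a\kappa(a,b)\mu(a)\Big)-\sum_a\mu(a).$$
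Its Hessian is negative definite, and $\partial_a\Lambda(\mu_n)=\sigma(a)/\mu_n(a)+\phi_n(a)-1$. We know that $\mu_n\to\mu^*=\sigma/(1-\phi)$ and $\phi_n\to\phi$, so $\nabla\Lambda(\mu^*)=0$.

As in Step 2 of Section 6, the increment of $\log\mu_n(a)$ equals $\partial_a\Lambda(\mu_n)/n$ plus the terms of an almost surely convergent series. Since $\log\mu_n(a)$ converges, so does $\sum_n\nabla\Lambda(\mu_n)/n$.

Next, $\mu_n\cdot\nabla\Lambda(\mu_n)=2s-\mu_n(\mathcal S)=O(n^{-1/3})$ almost surely. For large $n$ and some $c_0>0$, strong concavity near $\mu^*$ gives
$$(\mu^*-\mu_n)\cdot\nabla\Lambda(\mu_n)\ge c_0|\mu_n-\mu^*|^2.$$
Therefore $\sum_n|\mu_n-\mu^*|^2/n<\infty$. Expanding $\nabla\Lambda$ at $\mu^*$ and inverting the Hessian shows that $\sum_n(\mu_n-\mu^*)/n$ converges. Since $\phi_n(a)$ is a smooth function of $\mu_n$, (9.2) follows.

By (9.2), for every vertex $v$ of type $a$, the ratio $d_n(v)/n^{\phi(a)}$ has a finite, strictly positive limit. By (9.1) and (9.2), for large $v$ this ratio is at most $Cv^{\eta-\phi(a)}$ for all $n$, with a finite random $C$. Take $\eta<\phi(a)$. Then only finitely many vertices can attain the maximum for large $n$, and the claim follows. ∎

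## 10. Proofs: Homophily and network sampling

For constant $m$, neither $\phi$ nor $\mathfrak q/s$ depends on $m$. We take $m=1$ in Sections 10.1 and 10.2. By uniqueness, $u$ inherits every symmetry of $(\pi,\kappa)$.

### 10.1 Proof of Theorem 4.1

(a) Since $u\le1/\bar\kappa$ is bounded, $\phi$ is $C^2$, and it is at most one everywhere. If $\phi(x_*)=1$, then $1-\phi(x)\le C\operatorname{dist}(x,x_*)^2$. In dimension one or two this forces $\int d\pi/(1-\phi)=\infty$, contradicting (2.1) and Lemma 2.2. In example (d), $\phi$ is Lipschitz on an interval, which gives the same contradiction.

(b) Fix $x_*\in\mathbb S^d$. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $[-1,0.4]$ and to $1$ on $[0.5,1]$. Let $t_d<1/2$ be the fraction of $\mathbb S^{d-1}$ on which the first coordinate exceeds $1/8$. Choose $\alpha>0$ with $t_d+3\alpha<1/2$, and put
$$\kappa(x,y)=\zeta(x\cdot y)+\alpha(2+x\cdot y).$$
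Let $\pi_0$ have a smooth density that is invariant under rotations fixing $x_*$ and is supported in the belt $B=\{0.5\le x\cdot x_*\le0.55\}$. Let $\pi_1$ be uniform, and set $\pi=(1-\varepsilon)\pi_0+\varepsilon\pi_1$ with $\varepsilon\le1/2$.

By Theorem 3.1, $2\inf\kappa\le1/u\le2\sup\kappa$, uniformly in $\varepsilon$. Write $\phi=\phi_0+\varepsilon\phi_1$, where
$$\phi_0=\int\kappa(\cdot,y)\,\nu(dy),\qquad\nu=(1-\varepsilon)u\pi_0,\qquad\phi_1=\int\kappa(\cdot,y)u(y)\,\pi_1(dy).$$
The mass $|\nu|$ is bounded below, and $|\nu|\le\phi_0(x_*)\le1$.

On $B$ we have $\zeta(x_*\cdot y)=1$, and the barycentre of $\nu$ is a multiple of $x_*$. Hence
$$\phi_0(x_*)-\phi_0(x)\ge\tfrac12\alpha|\nu|\,(1-x\cdot x_*).$$
The function $\phi_1$ is bounded in $C^2$ uniformly in $\varepsilon$, and by symmetry it has a critical point at $x_*$. So, for small $\varepsilon$,
$$1-\phi(x)\ge\phi(x_*)-\phi(x)\ge c_0(1-x\cdot x_*),$$
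with $c_0>0$ independent of $\varepsilon$. Since $d\ge3$, it follows that $\int d\pi_1/(1-\phi)\le C$.

Now take $x,y\in B$, and let $\vartheta$ be the angle between their components orthogonal to $x_*$. Then $x\cdot y\le0.3025+0.75(\cos\vartheta)^+$. So $\zeta(x\cdot y)>0$ requires $\cos\vartheta>1/8$. Hence $\phi\le t_d+3\alpha+C\varepsilon$ on $B$, and
$$\int\frac{d\pi}{1-\phi}\le\frac1{1-t_d-3\alpha-C\varepsilon}+C\varepsilon<2$$
for small $\varepsilon$. By (2.1), $\mathfrak q>0$. The set $\{\phi=1\}$ contains no point other than $x_*$, so Theorem 3.3(d) places the condensate there. ∎

### 10.2 Proof of Theorem 4.2

Write
$$\phi(x)=e^{-\beta|x|^2}\int e^{2\beta x\cdot y}\,\nu(dy),\qquad\nu(dy)=e^{-\beta|y|^2}u(y)\,\pi(dy).$$
The measure $\nu$ is rotation invariant and has mass $\phi(0)\le1$. For $\omega$ uniform on $\mathbb S^{d-1}$, we have $1\le\mathbb Ee^{t\omega_1}\le e^{t^2/(2d)}$. With $\beta_d=\beta-2\beta^2/d$, this gives
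$$\phi(0)e^{-\beta|x|^2}\le\phi(x)\le\phi(0)e^{-\beta_d|x|^2}.$$

Suppose $\beta_d>0$. Then $\phi$ is maximal only at the origin, and $\mathfrak q>0$ forces $\phi(0)=1$ by Theorem 3.3(c). With $I_d(b)=\int(1-e^{-b|x|^2})^{-1}\pi(dx)$, formula (2.1) gives
$$\big(2-I_d(\beta_d)\big)^+\le\mathfrak q\le\big(2-I_d(\beta)\big)^+.$$
As $d\to\infty$, $|x|\to1$ in probability and $\int|x|^{-2}d\pi=d/(d-2)\to1$. So both $I_d(\beta_d)$ and $I_d(\beta)$ tend to $(1-e^{-\beta})^{-1}$. This proves (b).

For $\beta=2$ and $d\ge8$ we have $\beta_d\ge1$, and $I_d(1)$ decreases in $d$. The inequality $(1-e^{-z})^{-1}\le1/z+1/2+z/12$ gives
$$I_d(\beta_d)\le I_8(1)\le\frac43+\frac12+\frac1{15}=\frac{19}{10}.$$
Together with Theorem 3.3(d), this proves (a). ∎

### 10.3 Proof of Corollary 4.3

PageRank is a function of the decorated in-component, so (a) follows from Theorem 3.2(b).

By Theorem 3.2(a), the inner limit in (b) is the probability of the same event in $\mathcal T$, with the walk killed at empty slots. Integrating $k(z',z)\Pi(dz)$ over age and weight shows that the types along this walk form a chain with kernel $Q$. This proves (b).

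For (c), apply Theorem 3.1 and (8.1) with $h=\kappa(\cdot,y)$. With limits taken in measure,
$$\frac{q(y)}{u(y)}=\lim_{D\to\infty}\lim_{n\to\infty}\frac1n\sum_{v:\,d_n(v)>D}d_n(v)\kappa(X_v,y)\ge\mathfrak q\inf\kappa.$$
Finally, $u\ge1/(2s\sup\kappa)$ and $Q(y,\mathcal S)=1-q(y)$. ∎
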